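\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\E}{{\rm E}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Kb}{\mathscr{K}^{\rm b}}
\newcommand{\Db}{\mathscr{D}^{\rm b}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mod}{\mbox{\rm -Mod}}
\newcommand{\proj}{\mbox{\rm -proj}}
\newcommand{\wt}{\widetilde}
\newcommand{\fa}{\mathfrak{a}}

\title{Lifting derived equivalences to $\Phi$-Auslander-Yoneda algebras}
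\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu and Xi proved that an almost $\nu$-stable derived equivalence of Artin
algebras gives derived equivalences between $\Phi$-Auslander-Yoneda algebras of
generators. We determine all derived equivalences that lift in this way. The
known results put a condition on the tilting complexes of both the equivalence
and its inverse. We show that the condition on the first complex alone is
necessary and sufficient, and an example shows that it is strictly weaker. For
an arbitrary derived equivalence, we also characterize the generators to which
it lifts. The stable equivalences of Hu and Xi are extended to infinite sets
$\Phi$. Finally, we answer their question on the converse: two
representation-finite self-injective algebras are derived-equivalent as soon as
the $\Phi$-Auslander-Yoneda algebras of their additive generators are
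derived-equivalent for one admissible set $\Phi$.
\end{abstract}

\section{Introduction}

By Rickard's theorem \cite{Ri}, derived equivalences of rings come from tilting
complexes. Such complexes are hard to find, so it is useful to know when one
derived equivalence gives rise to others. Hu and Xi \cite{HX2} showed that
certain derived equivalences of Artin algebras produce a whole family of new
ones, between endomorphism algebras, Yoneda algebras and, more generally,
$\Phi$-Auslander-Yoneda algebras of generators. In this paper, we determine the
exact scope of this construction, and we prove a converse for self-injective
algebras.

We begin with some terminology. A set $\Phi\subseteq\N$ containing $0$ is
\emph{admissible} if, whenever $i,j,k$ and $i+j+k$ lie in $\Phi$, the conditions
$i+j\in\Phi$ and $j+k\in\Phi$ are equivalent. For modules $M$ and $V$ over an
Artin algebra $A$, put $\E^\Phi_A(M,V):=\bigoplus_{k\in\Phi}\Ext^k_A(M,V)$. The
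\emph{$\Phi$-Auslander-Yoneda algebra} $\E^\Phi_A(M)$ is $\E^\Phi_A(M,M)$ with
the Yoneda product, where products of degree outside $\Phi$ are set to zero.

Let $F:\Db(A)\to\Db(B)$ be a derived equivalence of Artin algebras. Let $T$ and
$\bar T$ be the radical tilting complexes with $F(T)\simeq B$ and
$F(A)\simeq\bar T$, and put $T^\pm:=\bigoplus_{i\ne0}T^i$. A projective module
$Q$ is \emph{$\nu$-stable} if $\add(Q)=\add(\nu Q)$, where $\nu$ is the Nakayama
functor. If $T^i=0$ for $i>0$, then $F$ induces a functor $\bar F$ between the
stable module categories \cite{HX1,HP}. If moreover $T^\pm$ and $\bar T^\pm$ are
both $\nu$-stable, then $F$ is called \emph{almost $\nu$-stable}.

For such an $F$, the main theorem of \cite{HX2} says that $\E^\Phi_A(A\oplus X)$
and $\E^\Phi_B(B\oplus\bar F(X))$ are derived-equivalent for all $X$ and $\Phi$,
and stably equivalent if $\Phi$ is finite. Hu \cite[Theorem 1.1 and Proposition
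5.3]{Hu} removed the assumption that $T^i=0$ for $i>0$, and kept the conditions
on both $T^\pm$ and $\bar T^\pm$. Pan \cite{Pan1,Pan2} removed the latter
conditions, but for modules $X$ with $\Ext^k_A(X,A)=0$ for all $k>0$.

To state necessary conditions, we have to say how the new equivalence is related
to $F$. Let $X$ be an $A$-module and $M:=A\oplus X$. An \emph{$X$-complex} is a
bounded complex whose terms in non-zero degrees are projective, and whose term in
degree zero is the direct sum of $X$ and a projective module. We say that $F$
\emph{lifts to} $\E^\Phi_A(M)$ if there are an $X$-complex $W_X$ and a $B$-module
$Y$ with $F(W_X)\simeq Y$ such that the following hold for $W:=T\oplus W_X$ and
$N:=B\oplus Y$.
\begin{itemize}
\item[(L1)] $\E^\Phi_A(M,W)$ is a tilting complex over $\E^\Phi_A(M)$.
\item[(L2)] The map $\End_{\Kb(A)}(W)\to\End_B(N)$ given by $F$ is bijective, and
extends to an isomorphism from the endomorphism algebra of $\E^\Phi_A(M,W)$ to
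$\E^\Phi_B(N)$.
\end{itemize}
In this case $\E^\Phi_A(M)$ and $\E^\Phi_B(N)$ are derived-equivalent. This is
the construction of \cite{HX2}, with the roles of the two algebras interchanged.
Our main result is the following.

\begin{Theo}\label{main}
Let $F:\Db(A)\to\Db(B)$ be a derived equivalence of Artin algebras.

$(1)$ The following are equivalent.
\begin{itemize}
\item[\rm(a)] $F$ lifts to $\E^\Phi_A(A\oplus X)$ for every $A$-module $X$ and
every admissible set $\Phi$.
\item[\rm(b)] $F$ lifts to $\E^\Phi_A(A\oplus\tau^{-1}A\oplus D(A_A))$ for some
admissible set $\Phi$.
\item[\rm(c)] $T^i$ is injective for $i<0$, and $\nu T^i$ is projective for $i>0$.
\item[\rm(d)] $T^\pm$ is $\nu$-stable.
\end{itemize}
The $B$-module $Y$ in {\rm(a)} can be chosen independently of $\Phi$.

$(2)$ If $T^\pm$ and $\bar T^\pm$ are both $\nu$-stable, then $Y$ can be chosen
so that, in addition, $\E^\Phi_A(A\oplus X)$ and $\E^\Phi_B(B\oplus Y)$ have
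equivalent stable categories of all modules for every admissible set $\Phi$,
finite or not.
\end{Theo}

In Example 1 below, condition (d) holds although $A$ and $B$ are not stably
equivalent. So (1) applies to pairs of algebras outside the reach of
\cite{HX2,Hu}, and the condition on $\bar T$ cannot be omitted in (2). In the
setting of \cite{HX2} we obtain the following. Its second part concerns arbitrary
derived equivalences, not only lifts.

\begin{Koro}\label{cor}
Suppose that $T^i=0$ for $i>0$.

$(1)$ If $T^i$ is injective for $i<0$, then $\E^\Phi_A(A\oplus X)$ and
$\E^\Phi_B(B\oplus\bar F(X))$ are derived-equivalent for all $X$ and $\Phi$.

$(2)$ Suppose that also $T^i=0$ for $i<-1$. If $\End_A(A\oplus X)$ and
$\End_B(B\oplus\bar F(X))$ are derived-equivalent for all $X$, then $T^{-1}$ is
injective.
\end{Koro}

The next result treats a single module, with no hypothesis on $F$. To an
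$A$-module $X$ we attach two complexes, unique up to homotopy:
$$P_X:\ \cdots\to P_1\to P_0\to X\to0,\qquad\quad
C_X:\ 0\to X\to Q^1\to Q^2\to\cdots.$$
The first is an augmented projective resolution, with $X$ in degree $1$. In the
second, $X$ is in degree $0$, the $Q^i$ are projective, and $\Hom_A(C_X,A)$ is
exact. One obtains it by dualizing a projective resolution of $\Hom_A(X,A)$.

\begin{Theo}\label{single}
Let $F$ be any derived equivalence of Artin algebras $A$ and $B$, let $X$ be an
$A$-module, and put $M:=A\oplus X$. Consider the conditions
\begin{itemize}
\item[\rm(i)] $\Hom_{\K(A)}(T,C_X[j])=0$ for $j<0$;
\item[\rm(ii)] $\Hom_{\K(A)}(P_X,T[j])=0$ for $j\le0$;
\item[\rm(iii)$_k$] the complex
$\cdots\to\Ext^k_A(X,T^i)\to\Ext^k_A(X,T^{i+1})\to\cdots$ is exact in all degrees
$i\ne0$.
\end{itemize}

$(1)$ $F$ lifts to $\End_A(M)$ if and only if {\rm(i)} and {\rm(ii)} hold.

$(2)$ $F$ lifts to $\E^\Phi_A(M)$ for all $\Phi$ if and only if it lifts to
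$\E^\N_A(M)$, if and only if {\rm(i)} holds and {\rm(iii)$_k$} holds for all
$k\ge1$.

$(3)$ Let $m,n\in\N$, with $T^i=0$ for $i<-n$. If {\rm(i)} holds and
{\rm(iii)$_k$} holds for $1\le k\le m+n$, then $F$ lifts to $\E^\Phi_A(M)$ for
all admissible $\Phi\subseteq\{0,\dots,m\}$.
\end{Theo}

If $T^i=0$ for $i>0$, then (i) is automatic and one may take $Y=\bar F(X)$. Thus
(2) covers the modules considered by Pan.

For derived-equivalent, representation-finite self-injective algebras, the
$\Phi$-Auslander-Yoneda algebras of additive generators are derived-equivalent
\cite{HX2}. Hu and Xi asked in \cite[Section 3.3]{HX2} whether the converse holds
for $\Phi=\{0,1,\dots,i\}$. Fang, Hu and Koenig \cite{FHK} proved it for $i=0$
over a field. Their restriction theorem needs a faithful projective-injective
module, which is not available once there are non-zero elements of positive
degree. We give an affirmative answer for all admissible sets.

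\begin{Theo}\label{converse}
Let $A$ and $B$ be self-injective Artin algebras, and let ${}_AM$ and ${}_BN$ be
generators with $\Omega^{-1}M\in\add(M)$ and $\Omega^{-1}N\in\add(N)$. If
$\E^\Phi_A(M)$ and $\E^\Psi_B(N)$ are derived-equivalent for some admissible sets
$\Phi$ and $\Psi$, then so are $A$ and $B$.

In particular, let $A$ and $B$ be representation-finite with additive generators
$M$ and $N$, and let $\Phi$ be admissible. Then $\E^\Phi_A(M)$ and $\E^\Phi_B(N)$
are derived-equivalent if and only if $A$ and $B$ are.
\end{Theo}

Section \ref{s2} fixes notation and collects basic facts. Theorems \ref{main} and
\ref{single} and Corollary \ref{cor} are proved in Section \ref{s3}. Section
\ref{s4} contains the proof of Theorem \ref{converse}, and Section \ref{s5} gives
two examples.

\section{Preliminaries}\label{s2}

We fix a commutative Artin ring $R$. Algebras and functors are $R$-linear, and
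$D$ denotes $\Hom_R(-,E_R)$, where $E_R$ is the injective envelope of
$R/{\rm rad}(R)$. Modules are left modules, and morphisms are composed from left
to right. The letters $A$ and $B$ denote Artin algebras, and their modules are
finitely generated. We write $\Omega$ for the syzygy operator and $\tau$ for the
Auslander-Reiten translation, and refer to \cite{ARS} for almost split sequences.
The algebras $\Lambda$ and $\Gamma$ need not be Artin algebras, and
$\Lambda\Mod$ is the category of all $\Lambda$-modules.

We write $\Hom_\K$ and $\Hom_\D$ for morphisms in homotopy and derived
categories, and $\sigma_{\ge i}$, $\sigma_{\le i}$ for brutal truncations. A
complex is \emph{radical} if its differentials are radical maps, and
\emph{perfect} if it is a bounded complex of finitely generated projective
modules. The thick subcategory generated by $V$ is $\thick(V)$. Put
$(-)^*:=\Hom_\Lambda(-,\Lambda)$ and $\nu:=D(-)^*$. For $Z$ perfect and
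$V\in\Db(\Lambda\Mod)$, there is a natural isomorphism
\begin{equation}\label{serre}
\Hom_\D(V,\nu Z)\simeq D\Hom_\D(Z,V).
\end{equation}
A $\nu$-stable $\Lambda$-module is understood to be projective and of finite
length over $R$. Such a module $I$ is injective. By \eqref{serre}, a module $S$
satisfies $\Hom_\Lambda(I,S)=0$ if and only if $\Hom_\Lambda(S,I)=0$.

A perfect complex $V$ is a \emph{tilting complex} if it is
\emph{self-orthogonal}, that is, $\Hom_\K(V,V[j])=0$ for $j\ne0$, and
$\Lambda\in\thick(V)$. We use derived Morita theory in the following form.

\begin{Lem}[\cite{Ri,Ke}]\label{rickard}
If $V$ is a tilting complex over $\Lambda$ with endomorphism algebra $\Gamma$,
then there is a triangle equivalence $\Db(\Lambda\Mod)\to\Db(\Gamma\Mod)$ sending
each $V'\in\add(V)$ to $\Hom_\K(V,V')$. Every triangle equivalence of these
categories preserves perfect complexes, and one exists if and only if
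$\Kb(\Lambda\proj)$ and $\Kb(\Gamma\proj)$ are triangle equivalent. For Artin
algebras, the same holds with finitely generated modules.
\end{Lem}

Let $E$ be the \emph{maximal $\nu$-stable} $A$-module, that is, the basic
$\nu$-stable module such that $\add(E)$ contains all $\nu$-stable $A$-modules.
Define the $B$-module $\bar E$ in the same way.

\begin{Lem}[{\cite[Lemma 3.2]{Hu}}]\label{hu}
If $T^\pm$ and $\bar T^\pm$ are $\nu$-stable, then $F$ restricts to an
equivalence $\Kb(\add(E))\to\Kb(\add(\bar E))$.
\end{Lem}

Let $M$ be a generator over $A$ and $\Lambda:=\E^\Phi_A(M)$. For $V\in\add(M)$,
the $\Lambda$-module $\wt V:=\E^\Phi_A(M,V)$ is finitely generated projective.
There are isomorphisms $\Hom_\Lambda(\wt V,\wt{V'})\simeq\E^\Phi_A(V,V')$
compatible with products \cite[Lemma 3.5]{HX2}. We apply the functors
$V\mapsto\wt V$ and $\Ext^k_A(X,-)$ to complexes term by term.

\begin{Lem}\label{hom}
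Let $X\in\add(M)$ and $L\in\Kb(\add(M))$.

$(1)$ For an $X$-complex $W$ and $j\in\mathbb Z$,
\begin{equation}\label{rows}
\Hom_\K(\wt W,\wt L[j])\simeq\Hom_\K(W,L[j])\oplus
\bigoplus_{0\ne k\in\Phi}H^j(\Ext^k_A(X,L)).
\end{equation}
In particular, $\Hom_\K(\wt P,\wt L)\simeq\Hom_\D(P,L)$ for $P$ perfect.

$(2)$ If $Q$ is a $\nu$-stable $A$-module, then $\wt Q=\Hom_A(M,Q)$ is
$\nu$-stable, and $\nu\wt Q\simeq\wt{\nu Q}$.
\end{Lem}

\begin{proof}
(1) The total Hom complex from $\wt W$ to $\wt L$ is the direct sum, over
$k\in\Phi$, of complexes with $j$-th term $\bigoplus_a\Ext^k_A(W^a,L^{a+j})$. For
$k>0$ this term is $\Ext^k_A(X,L^j)$.

(2) Both $Q$ and $\nu Q$ are projective and injective. So $\wt Q$ has finite
length, and $\nu\wt Q=D\Hom_A(Q,M)\simeq\Hom_A(M,\nu Q)=\wt{\nu Q}$. The elements
of positive degree act as zero on both sides.
\end{proof}

For a bounded complex $L$ of $A$-modules, put
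$\Delta^j(X,L):=\Hom_\K(P_X,L[j])$. These groups measure the difference between
the homotopy category and the derived category.

\begin{Lem}\label{delta}
$(1)$ For every $X$-complex $W$, there is a long exact sequence
\begin{equation}\label{les}
\cdots\to\Hom_\K(W,L[j])\to\Hom_\D(W,L[j])\to\Delta^j(X,L)\to
\Hom_\K(W,L[j+1])\to\cdots.
\end{equation}

$(2)$ There is a spectral sequence converging to $\Delta^{p+k}(X,L)$, with
$E_2^{p,k}=H^p(\Ext^k_A(X,L))$ for $k\ge1$ and $E_2^{p,k}=0$ for $k\le0$. In
particular, if $L^i$ is injective for $i<0$, then $\Delta^j(X,L)=0$ for $j\le0$.
\end{Lem}

\begin{proof}
(1) Complete a projective resolution ${\bf p}W\to W$ to a triangle
${\bf a}W\to{\bf p}W\to W\to$ in $\K(A)$. The triangle functor $\bf a$ vanishes
on perfect complexes. Brutal truncation therefore gives
${\bf a}W\simeq{\bf a}X\simeq P_X$. Now apply $\Hom_\K(-,L[j])$.

(2) If $L$ is a module, then $\Delta^k(X,L)$ is $\Ext^k_A(X,L)$ for $k\ge1$ and
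zero otherwise. In general, filter $L$ by its brutal truncations.
\end{proof}

Finally, suppose that $T^i=0$ for $i>0$. Then $\bar T^i=0$ for $i<0$, and $F(X)$
is isomorphic to a bounded complex $U^0\to U^1\to\cdots$ with $U^i$ projective
for $i>0$. The module $U^0$ is unique up to projective summands, and
$\bar F(X):=U^0$; see \cite{HX1} and \cite[Section 4]{HP}.

\section{Derived equivalences for Auslander-Yoneda algebras of
generators}\label{s3}

In this section $F:\Db(A)\to\Db(B)$ is a derived equivalence with quasi-inverse
$G$. We fix $n,r\in\N$ such that $T^i=0$ unless $-n\le i\le r$. We also fix an
$A$-module $X$ and put $M:=A\oplus X$. Note that $H^j(F(L))\simeq\Hom_\K(T,L[j])$
for every bounded complex $L$.

\subsection{Construction of tilting complexes}

The first lemma reduces one half of self-orthogonality to a condition on $T$. Its
proof, like the construction of $W_X$ below, uses the truncation technique of
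silting reduction \cite{IY}.

\begin{Lem}\label{positive}
Let $\Phi$ be admissible, and let $W$ be an $X$-complex such that $F(W)$ is
isomorphic to a module $N$. If $\Hom_\K(\wt W,\wt T[j])=0$ for all $j>0$, then
$\Hom_\K(\wt W,\wt W[j])=0$ for all $j>0$.
\end{Lem}

\begin{proof}
Let $f:\wt W\to\wt W[j]$ with $j>0$. By Lemma \ref{hom}(1), the complexes $\wt L$
with $L$ perfect form, up to isomorphism, a triangulated subcategory. The
composite
$$\sigma_{\ge0}\wt W\longrightarrow\wt W\stackrel{f}{\longrightarrow}\wt W[j]
\longrightarrow(\sigma_{\le0}\wt W)[j]$$
is zero for degree reasons, and its two outer maps become invertible in the
Verdier quotient by that subcategory. So $f$ vanishes in the quotient. Hence it
factors through some $\wt L$ with $L$ perfect.

Choose a perfect complex $V\simeq F(L)$. Applying $G$ to
$\sigma_{>-j}V\to V\to\sigma_{\le-j}V$ gives a triangle $L'\to L\to L''\to$ of
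perfect complexes. Here $L''$ is an iterated extension of objects of
$\add(T)[s]$ with $s\ge j$. Thus $\Hom_\K(\wt W,\wt{L''})=0$, and $f$ factors
through $\wt{L'}$. But
$\Hom_\K(\wt{L'},\wt W[j])\simeq\Hom_\D(\sigma_{>-j}V,N[j])=0$.
\end{proof}

The second lemma identifies the endomorphism algebra. For $m\in\N\cup\{\infty\}$,
we write $[0,m]$ for the admissible set $\{k\in\N\mid k\le m\}$.

\begin{Lem}\label{endo}
Let $W$ be an $X$-complex with $W^i=0$ for $i<-n$, such that $F(W)$ is isomorphic
to a module $N$. If $\E_A^{[0,m+n]}(M,W)$ is self-orthogonal, then {\rm(L2)}
holds for every admissible $\Phi\subseteq[0,m]$.
\end{Lem}

\begin{proof}
Let $V$ be the total complex of a Cartan-Eilenberg resolution of $W$ with
finitely many non-zero columns. Its $a$-th column $V_a$ is a projective
resolution of $W^a$. Filter the differential graded algebra
$\mathcal E:=\Hom^\bullet_A(V,V)$ by letting $\mathcal E_p$ consist of the maps
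that send each $V_a$ into $\bigoplus_{b\ge a+p}V_b$. This filtration is finite
and multiplicative. It gives a spectral sequence of algebras
\cite[Section 2.3]{Mc}
$$E_1^{p,k}=\bigoplus_a\Ext^k_A(W^a,W^{a+p})\ \Longrightarrow\
H^{p+k}(\mathcal E)=\Hom_\D(W,W[p+k]).$$
The differential $d_1$ is induced by that of $W$, and the product on $E_1^{0,*}$
is the Yoneda product. So $E_2^{p,k}$ is the summand of index $k$ in
\eqref{rows}, for $L=W$ and $j=p$. The endomorphism algebra of $\E^\Phi_A(M,W)$
is $\bigoplus_{k\in\Phi}E_2^{0,k}$, with products of degree outside $\Phi$ set to
zero.

By assumption, $E_2^{p,k}=0$ if $p\ne0$ and $k\le m+n$. Also $E_2^{p,k}=0$ if
$k\ge1$ and $p<-n$. Hence $E_2^{p,k}=0$ whenever $p\ne0$ and $p+k\le m$. For
$k\le m$ and $s\ge2$, the differentials
$$E_s^{-s,k+s-1}\longrightarrow E_s^{0,k}\longrightarrow E_s^{s,k-s+1}$$
therefore vanish, and $E_2^{0,k}$ is the only term of total degree $k$. We obtain
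isomorphisms
$$E_2^{0,k}\simeq\Hom_\D(W,W[k])\simeq\Ext^k_B(N,N)\qquad(k\le m),$$
the second given by $F$. They respect all products of degree at most $m$. For
$k=0$, the first one is the canonical map $\End_\K(W)\to\End_\D(W)$. Taking the
sum over $k\in\Phi$ proves (L2).
\end{proof}

Now suppose that we are given an $X$-complex $Z$ such that
\begin{equation}\label{Z}
Z^j=0\ \mbox{ and }\ \Hom_\K(T,Z[j])=0\ \mbox{ for }j<0,\qquad
\Hom_\K(Z,T[j])=0\ \mbox{ for }j>0.
\end{equation}
Then $F(Z)$ has no cohomology in negative degrees. Let $U$ be its minimal
projective resolution, and put $Y:=\Coker(U^{-1}\to U^0)$. There is a triangle
$\sigma_{>0}U\to F(Z)\to Y\to$ in $\Db(B)$. The object $G(\sigma_{>0}U)$ is an
iterated extension of objects of $\add(T)[-s]$ with $s\ge1$. So it is isomorphic
to a perfect complex $P$ with $P^i=0$ for $i\le-n$. The resulting morphism
$P\to Z$ is represented by a chain map, and we define $W_X$ to be its mapping
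cone.

Thus $W_X$ is an $X$-complex with $F(W_X)\simeq Y$. The complex $W:=T\oplus W_X$
is also an $X$-complex, and $W^i=0$ for $i<-n$. If $T^i=0$ for $i>0$, then $Z=X$
satisfies \eqref{Z}, and this choice gives $Y=\bar F(X)$.

\begin{Prop}\label{suff}
Let $W_X$ be constructed as above from an $X$-complex satisfying \eqref{Z}.

$(1)$ If {\rm(ii)} holds, then {\rm(L1)} and {\rm(L2)} hold for $\Phi=\{0\}$.

$(2)$ Let $m\in\N\cup\{\infty\}$. If {\rm(iii)$_k$} holds for $1\le k\le m+n$,
then {\rm(L1)} and {\rm(L2)} hold for every admissible $\Phi\subseteq[0,m]$.
\end{Prop}

\begin{proof}
We start with three observations. First, the subcategory $\thick(W)$ of
$\Kb(\add(M))$ contains $T$. Hence it contains all perfect complexes, and then
also $X$. So (L1) amounts to self-orthogonality.

Second, $\Hom_\K(P[1],T[j])\simeq\Hom_\K((\sigma_{>0}U)[1],B[j])=0$ for $j>0$.
Together with \eqref{Z}, this gives
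\begin{equation}\label{WT}
\Hom_\K(W,T[j])=0\quad\mbox{for }j>0.
\end{equation}

Third, in $\Kb(A)$,
\begin{equation}\label{ext}
\mbox{$W$ is an iterated extension of $Z$ and objects of $\add(T)[-s]$ with
$s\ge0$.}
\end{equation}

(1) By \eqref{WT} and Lemma \ref{positive}, $\Hom_\K(W,W[j])=0$ for $j>0$. For
$j\le0$, we have $\Delta^j(X,T)=0$ by (ii), and $\Delta^j(X,Z)=0$ by Lemma
\ref{delta}(2). So $\Delta^j(X,W)=0$ for $j\le0$, by \eqref{ext}. Now \eqref{les}
shows that
$$\Hom_\K(W,W[j])\longrightarrow\Hom_\D(W,W[j])\simeq\Hom_\D(N,N[j])$$
is bijective for $j\le0$. This proves (1).

(2) A non-zero term $H^p(\Ext^k_A(X,T))$ with $k\ge1$ and $p+k\le0$ would have
$p\ne0$ and $k\le n$, against the hypothesis. So (ii) holds by Lemma
\ref{delta}(2), and (1) applies.

Form $\wt W$ with respect to $[0,m+n]$. By \eqref{rows}, \eqref{WT} and the
hypothesis, $\Hom_\K(\wt W,\wt T[j])=0$ for $j>0$. Lemma \ref{positive} gives
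$\Hom_\K(\wt W,\wt W[j])=0$ for $j>0$. For $1\le k\le m+n$, the complexes
$\Ext^k_A(X,Z)$ and $\Ext^k_A(X,T)$ are exact in negative degrees. By
\eqref{ext}, so is $\Ext^k_A(X,W)$. Together with (1) and \eqref{rows}, this
shows that $\wt W$ is self-orthogonal. For $\Phi\subseteq[0,m]$, (L1) now follows
from \eqref{rows}, and (L2) from Lemma \ref{endo}.
\end{proof}

\subsection{Lifting for a single module}

\begin{Lem}\label{nec}
If $F$ lifts to $\E^\Phi_A(M)$, then {\rm(i)} and {\rm(ii)} hold, and
{\rm(iii)$_k$} holds for $0\ne k\in\Phi$.
\end{Lem}

\begin{proof}
Let $W$ be as in (L1) and (L2), and recall that $T$ is a direct summand of $W$.
By \eqref{rows}, condition (iii)$_k$ holds for $0\ne k\in\Phi$, and
$\Hom_\K(W,W[j])=0$ for $j\ne0$. So the map
$\Hom_\K(W,W[j])\to\Hom_\D(W,W[j])$ is bijective for $j\le0$ and injective for
$j=1$. By \eqref{les}, $\Delta^j(X,W)=0$ for $j\le0$. This gives (ii).

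Since $\Hom_A(C_X,A)$ is exact, $\Hom_\K(C_X,L)=0$ for every perfect complex $L$.
For the same reason, the inclusion $X\to W^0$ extends to a chain map $C_X\to W$.
In its mapping cone the two copies of $X$ cancel. We get a triangle
$$C_X\longrightarrow W\longrightarrow K\longrightarrow C_X[1]$$
in $\K(A)$, where $K$ is a bounded below complex of projective modules. Moreover,
$\Hom_\K(K,L)\simeq\Hom_\K(W,L)$ for $L$ perfect.

Thus $K^*$ is a bounded above complex of projective right modules with bounded
cohomology, and $\Hom_\D(T^*,K^*[j])\simeq\Hom_\K(K,T[j])=0$ for $j\ne0$. The
derived equivalence given by the tilting complex $T^*$ therefore sends both $T^*$
and $K^*$ to modules. Hence
$$\Hom_\K(T,K[j])\simeq\Hom_\D(K^*,T^*[j])=0\quad\mbox{for }j<0.$$
Condition (i) follows from the exact sequence
$\Hom_\K(T,K[j-1])\to\Hom_\K(T,C_X[j])\to\Hom_\K(T,W[j])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
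In view of Lemma \ref{nec} and Proposition \ref{suff}, it suffices to show that
(i) provides an $X$-complex satisfying \eqref{Z}. Put $Z:=\sigma_{\le r}C_X$.
There is a triangle $C_X\to Z\to C'\to$, where $C':=(\sigma_{>r}C_X)[1]$ lies in
degrees $\ge r$. For $j<0$, the groups $\Hom_\K(T,C_X[j])$ and $\Hom_\K(T,C'[j])$
vanish, the first by (i) and the second for degree reasons. For $j>0$, the groups
$\Hom_\K(C_X,T[j])$ and $\Hom_\K(C',T[j])$ vanish, the first because $T$ is
perfect and the second for degree reasons. So $Z$ satisfies \eqref{Z}.
\end{proof}

\subsection{Lifting for all modules}

We shall use the following fact: a radical map from an injective module vanishes
on its socle. Otherwise it would be injective, and hence split, on an
indecomposable summand.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). By Lemma \ref{nec}, conditions (i) and (ii) hold for
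$\tau^{-1}A\oplus D(A_A)$, and so for each of its direct summands.

Suppose that $T^i$ is not injective for some $i<0$, and take $i$ minimal. Let $Q$
be an indecomposable non-injective summand of $T^i$, and let $X:=\tau^{-1}Q$.
Lemma \ref{delta}(2) gives
$$\Delta^{i+1}(X,T)\simeq\Ker\big(\Ext^1_A(X,T^i)\to\Ext^1_A(X,T^{i+1})\big).$$
As $T$ is radical, the map $Q\to T^{i+1}$ is not a split monomorphism. So this
kernel contains the class of the almost split sequence starting at $Q$. This
contradicts (ii).

Suppose that $\nu T^i$ is not projective for some $i>0$, and take $i$ maximal.
Let $Q$ be an indecomposable summand of $T^i$ such that $X:=\nu Q$ is not
projective. For $l>i$, the complex $\Hom_A(T^l,C_X)\simeq D\Hom_A(C_X,\nu T^l)$
is exact. Therefore
$$\Hom_\K(T,C_X[-i])\simeq\Hom_\K(\sigma_{\le i}T,C_X[-i])
\simeq\Hom_A\big(\Coker(T^{i-1}\to T^i),H^0(C_X)\big).$$
The top $S$ of $Q$ is a quotient of this cokernel. It is also the socle of $X$,
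and it lies in $H^0(C_X)$ because the first differential of $C_X$ is a radical
map. So the last group is non-zero, which contradicts (i).

(c)$\Rightarrow$(d). (Compare \cite[Lemma 3.1]{Hu}, where $T^\pm\in\add(E)$ is
assumed.) Put $T^-:=\bigoplus_{i<0}T^i$. Let $S$ be a simple module with
$\Hom_A(T^-,S)=0$. Then $F(S)$ has no cohomology in positive degrees. By the fact
above and Lemma \ref{delta}, we have, for $i<0$,
$$\Hom_A(S,T^i)\simeq\Hom_\K(S,T[i])\simeq\Hom_\D(S,T[i])
\simeq\Hom_\D(F(S),B[i])=0.$$
So every simple submodule of the injective module $T^-$ is a quotient of $T^-$.
This means that $\add(T^-)\subseteq\add(\nu T^-)$. Both categories have the same
number of indecomposable objects, so $T^-$ is $\nu$-stable. The radical tilting
complex $T^*$ also has injective terms in negative degrees, since
$(T^i)^*=D\nu T^i$. The same argument applied to $T^*$ shows that
$\bigoplus_{i>0}T^i$ is $\nu$-stable.

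(d)$\Rightarrow$(a). We have $T^\pm\in\add(E)$. Given $X$, take successive left
$\add(E)$-approximations of $X$ and of the cokernels. This gives an $X$-complex
\begin{equation}\label{ZE}
Z:\quad0\to X\to E^1\to\cdots\to E^r\to0,\qquad E^i\in\add(E),
\end{equation}
with $\Hom_\K(Z,E[j])=0$ for $j>-r$. It follows that
$\Hom_\K(E,Z[j])\simeq D\Hom_\K(Z,\nu E[-j])=0$ for $j<r$. Hence, for every
$i\le r$,
$$\Hom_\K(T^i[-i],Z[j])=0\ \mbox{ for }j<0,\qquad
\Hom_\K(Z,T^i[-i][j])=0\ \mbox{ for }j>0.$$
For $i\ne0$ this uses $T^i\in\add(E)$, and for $i=0$ it holds for degree reasons.
So $Z$ satisfies \eqref{Z}. Since $T^\pm$ is injective, (iii)$_k$ holds for all
$k\ge1$. Now apply Proposition \ref{suff}(2) with $m=\infty$. The module $Y$ does
not depend on $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Apply Proposition \ref{suff}(2) with $Z=X$ and $m=\infty$.

(2) Suppose that $T^{-1}$ has an indecomposable non-injective summand $Q$. Since
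$T$ is radical and $\Hom_\K(T,T[1])=0$, every map $T^{-1}\to T^0$ is radical. So
$Q\notin\add(T^0)$. Let $0\to Q\to X'\to X\to0$ be the almost split sequence,
with class $\eta:X\to Q[1]$. Every morphism $f$ from $Q$ to an object of
$\add(T)$ extends to $X'$, so that $\eta(f[1])=0$.

Write $F(X)\simeq U$ and $F(Q)\simeq V$, where $U$ is an $\bar F(X)$-complex, $V$
is perfect, and both lie in degrees $\ge0$. Since $G(V^0)\in\add(T)$, the
composite of $F(\eta):U\to V[1]$ with $V[1]\to V^0[1]$ is zero. So $F(\eta)$
factors through $(\sigma_{>0}V)[1]$, which lies in degrees $\ge0$. By Lemma
\ref{delta} over $B$, it is represented by a chain map. Hence $F(X')$ is
isomorphic to a complex with terms $U^i\oplus V^i$. Thus $\bar F(X')$ and
$\bar F(X)$ agree up to projective summands.

Let $|L|$ be the number of non-isomorphic indecomposable summands of a module
$L$. This is the number of simple modules over its endomorphism algebra, which is
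a derived invariant. Therefore
$$|A\oplus X'\oplus X|=|B\oplus\bar F(X')\oplus\bar F(X)|=|B\oplus\bar F(X')|
=|A\oplus X'|.$$
So $X$ is a summand of $X'$, and there is an irreducible map $X\to X$. This is
impossible, since an irreducible map is a proper monomorphism or a proper
epimorphism.
\end{proof}

For longer complexes, we have proved the necessity of (c) only for lifts. We do
not know the answer to the following.

\medskip
\noindent{\bf Question.} Suppose that $T^i=0$ for $i>0$, and that
$\End_A(A\oplus X)$ and $\End_B(B\oplus\bar F(X))$ are derived-equivalent for all
$X$, by equivalences that may be unrelated to $F$. Must $T^i$ be injective for
all $i<0$?

\subsection{Stable equivalences for arbitrary admissible sets}

Following \cite[Section 4]{Hu}, we obtain stable equivalences from a Verdier
quotient. We have to do so without finiteness assumptions on the algebras. Let
$\Add(I)$ be the category of summands of arbitrary direct sums of copies of $I$.

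\begin{Lem}\label{stable}
Let $\Theta:\Db(\Lambda\Mod)\to\Db(\Gamma\Mod)$ be a triangle equivalence, and
let ${}_\Lambda I$ and ${}_\Gamma J$ be $\nu$-stable modules with
$\Theta(\thick(I))=\thick(J)$. Suppose that $\Theta(V)\simeq\Gamma$ for a perfect
complex $V$ with $V^\pm\in\add(I)$. Then the stable categories of $\Lambda\Mod$
and $\Gamma\Mod$ are equivalent.
\end{Lem}

\begin{proof}
As $I$ has finite length over $R$, the objects of $\Add(I)$ are also the summands
of products of copies of $I$. So they are projective and injective. The same
holds for $J$. Since $\Theta$ preserves coproducts, it matches the thick
subcategories $\Kb(\Add(I))$ and $\Kb(\Add(J))$. It therefore induces an
equivalence of the Verdier quotients $\mathcal Q_\Lambda$ and $\mathcal Q_\Gamma$
by these subcategories.

\emph{Step 1. The functor $\Lambda\Mod/\Add(I)\to\mathcal Q_\Lambda$ is fully
faithful.} Let $L$ and $L'$ be modules. A morphism between them in
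$\mathcal Q_\Lambda$ is a fraction $L\to C\leftarrow L'$, where $C$ is the cone
of a chain map $K\to L'$ with $K\in\Kb(\Add(I))$. This chain map factors through
$\sigma_{\le0}K$, so we may assume that $K$ lies in degrees $\le0$. Then
$\Hom_\D(L,K[1])=0$, and $L\to C$ factors through $L'$. This proves fullness. If
a homomorphism $L\to L'$ vanishes in $\mathcal Q_\Lambda$, it factors through
some $K\in\Kb(\Add(I))$. Both factors are chain maps, so it factors through
$K^0$.

\emph{Step 2.} Let $\mathcal N_\Lambda$ consist of the modules $S$ with
$\Hom_\Lambda(I,S)=0$, and define $\mathcal N_\Gamma$ by $J$. For
$S\in\mathcal N_\Lambda$, we have $\Hom_\D(V,S[i])=0$ for $i\ne0$. So $\Theta(S)$
is a module, and it lies in $\mathcal N_\Gamma$. For $S'\in\mathcal N_\Gamma$,
the cohomology modules of $\Theta^{-1}(S')$ lie in $\mathcal N_\Lambda$. As
$\Theta$ sends them to modules, $\Theta(H^i(\Theta^{-1}(S')))\simeq H^i(S')$.
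Hence $\Theta^{-1}(S')$ is a module too.

\emph{Step 3. For a module $L$, the complex $C:=\Theta(L)$ is isomorphic to a
module in $\mathcal Q_\Gamma$.} By Step 2,
$$\Hom_\D(C,S'[i])=0=\Hom_\D(S',C[i])\quad\mbox{for }i<0\mbox{ and }
S'\in\mathcal N_\Gamma.$$
These groups do not change when $C$ is modified by an object of $\Kb(\Add(J))$.
Suppose that the highest non-zero cohomology $H^q(C)$ has $q>0$. It has no
non-zero quotient in $\mathcal N_\Gamma$, so it is a quotient of some
$J'\in\Add(J)$. Replacing $C$ by the cone of the corresponding map $J'[-q]\to C$
lowers $q$. We may thus assume that $H^q(C)=0$ for $q>0$. Suppose next that the
lowest non-zero cohomology $H^p(C)$ has $p<0$. It has no non-zero submodule in
$\mathcal N_\Gamma$, so it embeds in some $J'\in\Add(J)$. Replacing $C$ by the
cocone of $C\to J'[-p]$ raises $p$, and creates no cohomology in positive
degrees. After finitely many steps we reach a module.

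Step 3 applies to $\Theta^{-1}$ as well. With Step 1, we get an equivalence
$\Lambda\Mod/\Add(I)\to\Gamma\Mod/\Add(J)$. It sends a direct sum of copies of
$V^0$ to the corresponding free $\Gamma$-module. Since $V$ is a tilting complex,
$V^0\oplus I$ is a projective generator. So the equivalence matches the morphisms
that factor through projective modules, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Construct $U$, $P$, $W$ and $Y$ from the complex $Z$ in \eqref{ZE}. Let $S$ be a
simple $B$-module with $\Hom_B(\bar E,S)=0$. Then $G(S)$ is a module, since
$\bar T^\pm\in\add(\bar E)$. By Lemma \ref{hu}, $\Hom_A(E,G(S))=0$. For $j>0$ we
get
$$\Hom_B(U^j,S)\simeq\Hom_\D(Z,G(S)[-j])\simeq\Hom_\D(X,G(S)[-j])=0.$$
So $\sigma_{>0}U\in\Kb(\add(\bar E))$. Take $P$ radical. Then its terms lie in
$\add(E)$ by Lemma \ref{hu}, and hence $W^\pm\in\add(E)$.

Let $\Theta$ be the equivalence given by the tilting complex $V:=\wt W$ and by
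(L2). The modules $I:=\E^\Phi_A(M,E)$ and $J:=\E^\Phi_B(N,\bar E)$ are
$\nu$-stable by Lemma \ref{hom}(2), and $V^\pm\in\add(I)$. Let $T'$ be the
summand of $T$ with $F(T')\simeq\bar E$. Then $\Theta(\wt{T'})\simeq J$ by (L2)
and Lemma \ref{rickard}. Also $\thick(\wt{T'})=\thick(I)$ by Lemma \ref{hu}. So
Lemma \ref{stable} applies.
\end{proof}

\section{Derived equivalences for self-injective algebras}\label{s4}

In this section $A$ is self-injective, $M$ is a generator with
$\Omega^{-1}M\in\add(M)$, and $\Lambda:=\E^\Phi_A(M)$. Thus $\Omega$ permutes the
isomorphism classes of indecomposable non-projective modules in $\add(M)$. The
module $I:=\wt A$ is $\nu$-stable, and $\thick(I)\simeq\Kb(A\proj)$. We shall
show that derived equivalences preserve this subcategory.

The strategy of studying $\nu$-invariant perfect complexes comes from
\cite{FHK}. The new difficulty is that $\Lambda$ may have simple submodules that
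do not embed in $I$. We deal with them by a splitting of syzygies, similar to the
one for fibre products of local rings \cite{DK}.

\subsection{Syzygies and socles}

Write $\Lambda=\Lambda_0\oplus\Lambda_+$, where $\Lambda_0=\End_A(M)$ and
$\Lambda_+$ is the part of positive degree. Let $\fa\subseteq\Lambda_0$ consist
of the maps that factor through projective $A$-modules. These modules are also
injective, so $\fa\Lambda_+=0=\Lambda_+\fa$. Thus $\fa$ is an ideal of $\Lambda$,
and
\begin{equation}\label{meet}
\fa Q\cap\Lambda_+Q=0\quad\mbox{for every projective $\Lambda$-module }Q.
\end{equation}
For $X\in\add(M)$, put $h(X):=\wt X/\Lambda_+\wt X=\Hom_A(M,X)$.

\begin{Lem}\label{syz}
Suppose that $\Phi\ne\{0\}$. Let $X\in\add(M)$ be indecomposable and not
projective, and let $s\ge1$. Then some $\Lambda$-module has a projective
resolution $\cdots\to Q_1\to Q_0$ whose $3s$-th syzygy has a direct summand that
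is isomorphic to $h(X)$ and contained in $\fa Q_{3s-1}$.
\end{Lem}

\begin{proof}
Put $\Phi^+:=\Phi\setminus\{0\}$. Let $\Phi_0$ be the set of elements of $\Phi^+$
that are not a sum of two elements of $\Phi^+$. It contains $k:=\min\Phi^+$. Let
$V\in\add(M)$ be indecomposable and not projective. We resolve $h(V)$, starting
with $Q_0:=\wt V$. The first syzygy is
$\Lambda_+\wt V=\bigoplus_{l\in\Phi^+}\Ext^l_A(M,V)$.

For $l\ge1$, let $\xi_l\in\Ext^l_A(\Omega^{-l}V,V)$ be the class of the minimal
injective resolution of $V$. Multiplication by $\xi_l$ maps
$\Ext^a_A(M,\Omega^{-l}V)$ onto $\Ext^{a+l}_A(M,V)$ for all $a\ge0$. For $a=0$,
its kernel consists of the maps that factor through projective modules. The
$\xi_l$ define a homomorphism
$$\xi:\ Q_1:=\bigoplus_{l\in\Phi_0}\wt{\Omega^{-l}V}\longrightarrow
\Lambda_+\wt V.$$
Its image contains the components of degree in $\Phi_0$. If $a$, $b$ and $a+b$
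lie in $\Phi^+$, then $\Ext^{a+b}_A(M,V)=\Ext^a_A(M,M)\cdot\Ext^b_A(M,V)$,
because $\Omega^{-b}V\in\add(M)$. By induction on the degree, $\xi$ is
surjective.

The map $\xi$ sends $\bigoplus_{l\in\Phi_0}\Hom_A(M,\Omega^{-l}V)$ into the
degrees in $\Phi_0$, with kernel $\fa Q_1$. It sends $\Lambda_+Q_1$ into the
degrees outside $\Phi_0$. So the second syzygy is a direct sum of submodules
$$\Ker(\xi)=\fa Q_1\oplus(\Ker(\xi)\cap\Lambda_+Q_1).$$
In particular, it has the summand $\fa\,\wt{\Omega^{-k}V}$. A projective cover
$P\to\Omega^{-k}V$ induces an exact sequence
$$0\to h(\Omega^{1-k}V)\to\wt P\to\fa\,\wt{\Omega^{-k}V}\to0,$$
and $\wt P=\fa\wt P$. Resolving the summands separately, we find that the third
syzygy has a summand $h(\Omega^{1-k}V)$ contained in $\fa Q_2$. Now start with
$V=\Omega^{s(k-1)}X$, and apply this construction $s$ times, each time to the
summand just found.
\end{proof}

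\begin{Lem}\label{socle}
Let $Z$ be a perfect complex over $\Lambda$ with $Z^i=0$ for $i<0$. Suppose that
$Z$ is isomorphic in $\Db(\Lambda\Mod)$ to a bounded complex of injective
modules. Then $\Hom_\Lambda(I,S)\ne0$ for every simple submodule $S$ of $H^0(Z)$.
\end{Lem}

\begin{proof}
Suppose that $\Hom_\Lambda(I,S)=0$. Since $S\subseteq Z^0$ and
$\bigcap_t\Lambda_+^tZ^0=0$, we have $\Lambda_+S\ne S$, and so $\Lambda_+S=0$.
Thus $S$ is the top of $h(X)$ for an indecomposable non-projective
$X\in\add(M)$. As $M$ embeds in a projective $A$-module, the projective
$\Lambda_0$-module $Z^0/\Lambda_+Z^0$ embeds in a module in $\add(I)$. But
$\Hom_\Lambda(S,I)=0$. Hence $S\subseteq\Lambda_+Z^0$, and in particular
$\Phi\ne\{0\}$.

Choose $j=3s>0$ so large that $\Hom_\D(L,Z[j])=0$ for all modules $L$. Let $Q$ be
the resolution from Lemma \ref{syz}, with $j$-th syzygy $K\subseteq Q_{j-1}$. Let
$K'\simeq h(X)$ be the summand of $K$ contained in $\fa Q_{j-1}$. The composite
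$f:K\twoheadrightarrow K'\twoheadrightarrow S\subseteq H^0(Z)$ defines a chain
map $Q\to Z[j]$, which must be null-homotopic. As $Z^{-1}=0$, this implies that
$f$ extends to a homomorphism $Q_{j-1}\to Z^0$. Then
$S=f(K')\subseteq\fa Z^0$, which contradicts \eqref{meet}.
\end{proof}

\subsection{Restriction of derived equivalences}

\begin{Prop}\label{invariant}
Let $Z$ be a perfect complex over $\Lambda$ such that the cohomology of $Z^*$ has
finite length over $R$. If $\nu Z\simeq Z$ in $\Db(\Lambda\Mod)$, then
$Z\in\thick(I)$.
\end{Prop}

\begin{proof}
Consider triangles $K'\to Z^*\to K\to$ of perfect complexes of right modules with
$K'\in\thick(I^*)$, starting with $K'=0$. The cohomology of $K$ has finite
length. Let $H^q(K)$ be its highest non-zero cohomology. If this is a quotient of
some $I'\in\add(I^*)$, we replace $K$ by the cone of the corresponding map
$I'[-q]\to K$. By the octahedral axiom, this gives a triangle of the same kind in
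which $H^i(K)=0$ for $i\ge q$. If we reach $K=0$, or if the process never stops,
then eventually $\Hom_\K(Z^*,K)=0$. In this case $Z^*$ is a summand of $K'$, and
we are done.

Otherwise we reach a complex $K$ such that $H^q(K)$ is not generated by $I^*$.
Then $H^q(K)$ has a simple quotient $S'$ with $\Hom(I^*,S')=0$. The simple module
$S:=DS'$ satisfies $\Hom_\Lambda(I,S)=0=\Hom_\Lambda(S,I)$. Up to homotopy, we
may assume that $K^i=0$ for $i>q$. Then $Z':=K^*$ lies in degrees $\ge-q$, and
there is a morphism $Z'\to Z$ with cone in $\thick(I)$. The group
$\Hom_\D(Z',S[q])\simeq H^q(K)\otimes_\Lambda S$ maps onto
$S'\otimes_\Lambda DS'\ne0$. By \eqref{serre},
\begin{align*}
\Hom_\Lambda(S,H^{-q}(Z'))&\simeq\Hom_\D(S[q],Z')\simeq\Hom_\D(S[q],Z)
\simeq\Hom_\D(S[q],\nu Z)\\
&\simeq D\Hom_\D(Z,S[q])\simeq D\Hom_\D(Z',S[q])\ne0.
\end{align*}
The complex $Z\simeq\nu Z$ and the objects of $\thick(I)$ are isomorphic to
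bounded complexes of injective modules. Hence so is $Z'$. This contradicts Lemma
\ref{socle}, applied to $Z'[-q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $\Gamma:=\E^\Psi_B(N)$, and let $\Theta:\Db(\Gamma\Mod)\to\Db(\Lambda\Mod)$
be a triangle equivalence. Let $B'$ be a basic projective generator over $B$, and
put $J:=\E^\Psi_B(N,B')$. Then $\nu J\simeq J$ by Lemma \ref{hom}(2). Let $Z$ be
a perfect complex isomorphic to $\Theta(J)$. By \eqref{serre} and Yoneda's lemma,
$\nu Z\simeq Z$. The $R$-modules
$H^j(Z^*)\simeq\Hom_\D(J,\Theta^{-1}(\Lambda)[j])$ have finite length, since
$J^*$ has finite length and $\Theta^{-1}(\Lambda)$ is perfect. So $Z\in\thick(I)$
by Proposition \ref{invariant}, and $\Theta$ maps $\thick(J)$ into $\thick(I)$.
By symmetry, it restricts to an equivalence
$$\Kb(B\proj)\simeq\thick(J)\longrightarrow\thick(I)\simeq\Kb(A\proj).$$
Thus $A$ and $B$ are derived-equivalent. Additive generators satisfy the
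hypothesis on $M$ and $N$, and the remaining implication in the last assertion is
due to Hu and Xi \cite{HX2}.
\end{proof}

\section{Examples}\label{s5}

\noindent{\bf Example 1.} We work over a field, regard modules as representations
of bound quivers, and compose paths from left to right. Let $A$ and $B$ be given
by
$$A:\quad1\underset{b}{\overset{a}{\rightleftarrows}}2
\stackrel{c}{\longleftarrow}3,\qquad aba=bab=cb=0,$$
$$B:\quad3\stackrel{c}{\longrightarrow}1
\underset{b}{\overset{a}{\rightleftarrows}}2,\qquad aba=bab=cab=0.$$
The indecomposable projective $A$-modules are uniserial, with composition factors
$P(1)=(1,2,1)$, $P(2)=(2,1,2)$ and $P(3)=(3,2)$. The module $P(1)$ is
$\nu$-stable. Let $T_1$ be the complex $P(1)\to P(2)$ in degrees $-1$ and $0$
with non-zero differential. Its cohomology modules are the simple modules
$H^{-1}(T_1)=S(1)$ and $H^0(T_1)=S(2)$. Put $T:=T_1\oplus P(2)\oplus P(3)$.

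Every map from $P(1)$ to $P(2)\oplus P(3)$ factors through the differential of
$T_1$, and $\Hom_A(H^0(T),S(1))=0$. So $T$ is a tilting complex. Its endomorphism
algebra is $B$, with $T_1$, $P(2)$ and $P(3)$ corresponding to the uniserial
projective $B$-modules $(1,2,1)$, $(2,1,2)$ and $(3,1,2)$. By Corollary
\ref{cor}, the algebras $\E^\Phi_A(A\oplus X)$ and $\E^\Phi_B(B\oplus\bar F(X))$
are derived-equivalent for all $X$ and $\Phi$.

The string algebra $A$ has ten indecomposable modules, seven of them
non-projective. The algebra $B$ has at least nine indecomposable non-projective
modules: three simple modules, three of length two, one with top
$S(2)\oplus S(3)$ and radical $S(1)$, and two injective modules of length four.
So $A$ and $B$ are not stably equivalent. Hence no derived equivalence between
them satisfies the hypotheses of \cite{HX2} or \cite{Hu}. Moreover,
$\Ext^1_A(S(3),P(2))\ne0$, so $X=S(3)$ is not among the modules considered in
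\cite{Pan1,Pan2}.

\medskip
\noindent{\bf Example 2.} Let $T$ be any tilting complex in degrees $-1$ and $0$,
for instance the projective resolution of a classical tilting module. Let
$d_k:\Ext^k_A(X,T^{-1})\to\Ext^k_A(X,T^0)$ be induced by the differential. By
Lemma \ref{delta}(2), condition (ii) says that $d_1$ is injective. So, by Theorem
\ref{single}, $F$ lifts to $\End_A(A\oplus X)$ if and only if $d_1$ is injective.
It lifts to the Yoneda algebra $\E^\N_A(A\oplus X)$ if and only if $d_k$ is
injective for all $k\ge1$.

\end{document}
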